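\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\BALL}{\cB(n,t,\kp,\km)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\bl}{bl}

\title{Asymptotically Perfect Lattice Coverings by Limited-Magnitude Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice coverings of $\Z^n$ by the ball of at most $t$ errors, each with a value between $-\km$ and $\kp$. For every fixed $t\ge3$ and all magnitudes, we prove that the least covering density tends to $1$ as $n\to\infty$. The same holds for $t=2$, with at most finitely many exceptional pairs $(\kp,\km)$. The density previously known for general magnitudes is exponential in $t$. The construction also gives asymptotically perfect linear covering codes of every fixed radius over every finite field. Its main tools are decompositions into induced matchings, hypergraph edge coloring, and tilings of the multiplicative group of the rationals.
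\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} some storage systems a symbol is a physical quantity, such as the charge of a flash cell \cite{CSBB} or the length of a run in synthesized DNA \cite{JFSB}, and noise moves it only a short distance. The error vectors of such a system form the limited-magnitude ball
\[
\BALL=\{\mathbf{x}\in\Z^n : -\km\le x_i\le\kp \text{ for all } i,\ \wt(\mathbf{x})\le t\},
\]
where $\wt$ is the Hamming weight. Lattice packings of this ball play the role of linear error-correcting codes, and lattice coverings that of linear covering codes. Every covering has density at least $1$.

Early work on these coverings concerned a single error \cite{KS,CSW}. Wei, Wang, and Schwartz \cite{WWS} treated general $t$. For fixed $t,\kp,\km$, and along a sparse sequence of lengths, they constructed lattice coverings of density
\begin{equation}\label{eq:old}
\frac{t^t}{t!}\left(\frac{\kp+\km}{p-1}\right)^t+o(1),
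\end{equation}
where $p$ is the largest prime not exceeding $\kp+\km+1$. The constant is at least $t^t/t!\sim e^t/\sqrt{2\pi t}$. In the Hamming metric, Krivelevich, Sudakov, and Vu \cite{KSV} obtained non-linear coverings of density $O(t\log t)$, and recent bounds for binary linear codes of small radius appear in \cite{DMPW}. Two very recent papers bear on the case $(\kp,\km)=(1,0)$. Bases of fixed order in cyclic groups are studied in \cite{cyclic}, and \cite{binary} constructs binary matrices whose sums of $t$ columns cover almost all syndromes with asymptotically no waste. We claim no novelty in that case. For general magnitudes we know of no improvement on \eqref{eq:old}.

Our main result, Theorem~\ref{th:main}, replaces \eqref{eq:old} by the optimal value $1+o(1)$ as $n\to\infty$ through all integers. It holds for every $t\ge3$ and all magnitudes. For $t=2$ it holds if $\km\in\{0,\kp\}$, if $\kp+\km+1$ is prime, or if $\kp+\km$ exceeds an absolute constant. We also obtain linear covering codes of density $1+o(1)$ over every finite field. As a smaller, separate observation, we give explicit $\lambda$-packings with constant list size and constant density, where \cite{WWS} had a probabilistic construction of density $\Omega(n^{-\epsilon})$. Table~\ref{tab:summary} collects the results.

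We borrow from \cite{binary} the following scheme, parts of which that paper credits to earlier work. The coordinates are divided into labeled blocks. Sets of $t$ blocks with the same label sum are sent to different lines of a finite plane, and auxiliary linear maps remove the redundant representations. When several error values are allowed, one set of blocks has many label sums and competes in many planes at once, so this scheme no longer suffices. Our new step is to group the sets of blocks into clusters that are induced matchings and have many coincident sums. The planes then divide the sums among whole clusters, and each cluster covers its share by a hypergraph matching.

Section~\ref{sec:prelim} fixes notation and reduces the problem to covering almost all of a group. Section~\ref{sec:cover} contains the construction and the main theorem. Section~\ref{sec:pack} deals with generalized packings, and Section~\ref{sec:conc} lists what remains open.

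\section{Preliminaries}\label{sec:prelim}

Throughout, $t\ge2$, $\kp\ge1$, and $0\le\km\le\kp$ are fixed integers. We write $[a,b]^*$ for the set of non-zero integers between $a$ and $b$, inclusive. The set of coefficients is denoted by $M$, and $K=|M|$. It is either $[-\km,\kp]^*$, acting on Abelian groups, or a set of non-zero elements of a finite field $\F$, acting on $\F$-vector spaces. In the first case $K=\kp+\km$ and
\[
|\BALL|=\sum_{i=0}^t\binom ni K^i=(1+o(1))\frac{(Kn)^t}{t!}.
\]
A subgroup $\Lambda\subseteq\Z^n$ is a \emph{lattice covering} if $\Lambda+\BALL=\Z^n$. Its \emph{density} is $|\BALL|/|\Z^n/\Lambda|$. The least such density is denoted by $\theta(n,t,\kp,\km)$.

We use the theorem of Pippenger and Spencer in the following form.

\begin{theorem}[\cite{PS,Kahn}]\label{th:PS}
Fix $r$ and let $D\to\infty$. Suppose an $r$-uniform hypergraph has maximum degree at most $D$, and any two vertices lie in at most one edge. Then its edges can be colored with $(1+o(1))D$ colors so that intersecting edges get different colors.
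\end{theorem}

For $r=1$ we allow repeated edges, and the statement is trivial.

\subsection{Lattice Coverings and Near-Splittings}

Let $s_1,\dots,s_n$ be elements, not necessarily distinct, of a finite Abelian group $G$. If $\mathbf{x}\mapsto\sum x_is_i$ maps $\BALL$ onto $G$, then its kernel is a lattice covering of density $|\BALL|/|G|$. This is a complete splitting in the terminology of \cite{WWS}. We relax that notion.

\begin{definition}
The sequence $s_1,\dots,s_n\in G$ is an \emph{$\epsilon$-near-splitting} if $(Kn)^t\le(1+\epsilon)\,t!\,|G|$ and there is a non-empty set $U\subseteq G$, with $|U|\le\epsilon|G|$, such that every element outside $U$ equals $c_1s_{i_1}+\dots+c_ts_{i_t}$ for some $c\in M^t$ and distinct $i_1,\dots,i_t$.
\end{definition}

The next proof starts with the standard concatenating construction for covering codes (see, e.g., \cite{DMPW}), after which the exceptional set is cheap to cover.

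\begin{theorem}\label{th:complete}
Suppose $\epsilon$-near-splittings exist for every $\epsilon>0$.
\begin{enumerate}
\item If $M=[-\km,\kp]^*$, then $\theta(n,t,\kp,\km)\to1$ as $n\to\infty$.
\item If $M=\F^*$ and the groups are $\F$-vector spaces, then there are $\F$-linear codes of covering radius at most $t$ whose lengths tend to infinity and whose densities tend to $1$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix an $\epsilon$-near-splitting $s_1,\dots,s_{n_0}\in G$. In the first case put $b=\lceil|U|^{1/t}\rceil$ and let $Q$ be a large prime. Base-$b$ expansion gives $\F_Q=Y_1+\dots+Y_t$, where $|Y_1|\le Q/b^{t-1}+1$ and $|Y_j|\le b$ for $j\ge2$. Choose $v_1,\dots,v_{n_0}\in\F_Q^t$, any $t$ of them independent, for instance Vandermonde vectors. Let $e_1,\dots,e_t$ be the standard basis. In $G\times\F_Q^t$ take the elements
\begin{align*}
&(s_i,\,yv_i), && 1\le i\le n_0,\ y\in\F_Q,\\
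&(u,\,y'e_1), && u\in U,\ y'\in Y_1,\\
&(0,\,y'e_1+ye_j), && 2\le j\le t,\ y'\in Y_j,\ y\in\F_Q.
\end{align*}
Combinations of $t$ elements of the first row cover $(G\setminus U)\times\F_Q^t$. Every element of $U\times\F_Q^t$ is a sum of one element of the second row and $t-1$ elements of the third. We therefore have a complete splitting of length at most $(n_0+tb)Q+b^t$.

Given a large $n$, take the largest prime $Q$ for which this bound is at most $n$, and pad with zeros. By the prime number theorem, $Q\sim n/(n_0+tb)$. Since $b\le2(\epsilon|G|)^{1/t}$,
\[
\limsup_{n\to\infty}\theta(n,t,\kp,\km)\le\frac{(K(n_0+tb))^t}{t!\,|G|}\le\left((1+\epsilon)^{1/t}+2tK\epsilon^{1/t}\right)^t.
\]
Now let $\epsilon\to0$.

In the second case let $Q$ be a large power of $|\F|$, let $b$ be the least power of $|\F|$ with $b^t\ge|U|$, and let the $Y_j$ be $\F$-subspaces. The listed elements are the columns of a parity-check matrix. As $Q\to\infty$, the same density estimate holds with $|\F|$ in place of $2$.
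\end{IEEEproof}

\section{Constructions of Lattice Coverings}\label{sec:cover}

We first build the clusters. We then turn them into near-splittings, assuming a condition on the multiplicative structure of $M^t$. Finally we verify that condition.

\subsection{Clusters Based on Induced Matchings}

The first lemma decomposes almost all of a complete $t$-partite hypergraph into induced matchings. It follows the idea of the nearly complete Ruzsa--Szemer\'edi graphs of Alon, Moitra, and Sudakov \cite{AMS}. We use biased rows in order to obtain its last property. Call two binary matrices \emph{similar} if one is obtained from the other by complementing some columns. Distinct similar matrices differ in every row.

\begin{lemma}\label{lem:cells}
Let $0<\eta<1$. For every sufficiently large integer $R$ there are an integer $N$ and non-empty sets $\cY_1,\dots,\cY_t\subseteq\{0,1\}^N$ with the following property. The set $\cY=\cY_1\times\dots\times\cY_t$, viewed as a set of $t\times N$ matrices, contains pairwise disjoint subsets of size $R$, called cells, such that:
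\begin{enumerate}
\item The cells contain at least $(1-\eta)|\cY|$ matrices. These matrices are called legal.
\item Any two matrices in a cell differ by complementing constant columns.
\item If $Y$ is legal, $P$ is a cell, and for each $i$ the $i$-th row of $Y$ is the $i$-th row of a matrix in $P$, then $Y\in P$.
\item A similarity class contains at most $R^\eta$ cells.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\zeta>1$ be a large constant. Consider a random column whose entries are independent, the $i$-th being $1$ with probability $p_i$, where
\[
p_1=\dots=p_{t-1}=\frac{\zeta}{1+\zeta},\qquad p_t=\frac1{1+\zeta^{t-1}}.
\]
Let $\beta$ be the probability of the zero column. A column $v$ has probability $\beta\zeta^{j(v)}$, where $j(v)=v_1+\dots+v_{t-1}-(t-1)v_t$. Complementing $v$ negates $j(v)$, and $j(v)=0$ only for the two constant columns.

Put $N=\lceil\log_4R/((1-\eta/3)\beta)\rceil$, and let $\cY_i$ consist of the words of weight $\lfloor p_iN\rfloor$. A matrix in $\cY$ is \emph{typical} if each column $v$ occurs $\beta\zeta^{j(v)}N$ times, up to an error of at most $N^{2/3}$. All but $o(|\cY|)$ matrices are typical. Indeed, with independent columns the frequency condition fails with probability $\exp(-\Omega(N^{1/3}))$ by Hoeffding's inequality. Conditioning on the row weights, an event of probability $N^{-O(1)}$, gives the uniform distribution on $\cY$.

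Group together the typical matrices that differ by a rearrangement of their constant columns. Each group has $4^{\beta N-o(N)}$ members. Join two members if they differ in at most $4N^{2/3}$ columns. This graph has maximum degree $2^{o(N)}$, so it has a proper coloring with $2^{o(N)}$ colors. Cut each color class into cells of size $R$, and discard the remainders. Each group loses at most $R2^{o(N)}$ members, a vanishing fraction. This proves 1) and 2).

In 3), all the matrices of $P$ have their constant columns in the same positions, at most $2\beta N+2N^{2/3}$ in number, and they agree elsewhere. If two rows of $Y$ came from different matrices of $P$, then more than $4N^{2/3}$ of these columns would be non-constant in $Y$. Then $Y$ would not be typical.

For 4), count the typical matrices similar to a given typical matrix. The constant columns give at most $4^{\beta N+o(N)}$ choices. For a complementary pair of columns with exponents $\pm j$, $j\ge1$, we choose at most $\beta\zeta^{-j}N+N^{2/3}$ positions for the rarer column, out of at most $2\beta\zeta^jN$. This gives at most $(2e\zeta^{2j})^{\beta\zeta^{-j}N+o(N)}$ choices. Since $\zeta^{-j}\log(2e\zeta^{2j})\to0$ as $\zeta\to\infty$, we may fix $\zeta$ so that the total is at most $4^{(1+\eta/3)\beta N}$ for large $N$. Dividing by $R$ gives at most $4^{2\eta\beta N/3+O(1)}\le R^\eta$ cells.
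\end{IEEEproof}

Let $\F$ be a finite field and $\cD=\{d\in(\F^*)^t:d_1=1\}$. In the grid $\{1,\dots,R\}^{\cD}$, a \emph{line in direction $d$} is a set of $R$ points that agree outside coordinate $d$.

\begin{lemma}\label{lem:clusters}
Let $0<\eta<1$ and let $R$ be sufficiently large. There are $\alpha\ge(1-\eta)/t!$ and $m_1$ such that the following objects exist for every positive multiple $m$ of $m_1$: a set of $m$ elements, called blocks; a vector $z_x$ in a finite $\F$-space $Z$ for each block $x$; and $\alpha m^t$ ordered $t$-tuples of distinct blocks, called supports. The supports are partitioned into clusters, each identified with $\{1,\dots,R\}^{\cD}$. Writing $\bl(\Gamma)$ for the set of blocks occurring in the cluster $\Gamma$, we have:
\begin{enumerate}
\item The supports in $\Gamma$ are pairwise disjoint, and no other support has all its blocks in $\bl(\Gamma)$.
\item As $(x_1,\dots,x_t)$ runs over a line $\ell$ in direction $d$, the sum $\sum_id_iz_{x_i}$ has a constant non-zero value $z(\ell)$.
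\item For every line $\ell$, at most $R^\eta$ lines $\ell'$ have $z(\ell')$ proportional to $z(\ell)$. They lie in distinct clusters with pairwise disjoint sets of blocks.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:cells} with $\eta/(2|\cD|)$ in place of $\eta$. Choose $L$ with $t!\binom Lt\ge(1-\eta/2)L^t$. Below, $J=\{j_1<\dots<j_t\}$ denotes a subset of $\{1,\dots,L\}$.

A block consists of a type $j\in\{1,\dots,L\}$, a tag, and a word $y_{J,d}\in\cY_i$ for every $d\in\cD$ and every $J$ containing $j$, where $i$ is defined by $j_i=j$. All combinations occur. We choose the number of tags of each type so that every type has $m/L$ blocks, which is possible when $m$ is a multiple of a suitable $m_1$.

Let $Z_{J,d}$ be the space of $t\times N$ matrices over $\F$, modulo those whose columns are all multiples of $d$. Let $Z$ be the direct sum of all the $Z_{J,d}$ and of a space with one basis vector for each pair (type, tag). In the last space, $z_x$ is the basis vector of its type and tag. If $x$ has type $j_i\in J$, its component in $Z_{J,d}$ is the matrix with $y_{J,d}$ in row $i$ and zeros elsewhere. Its other components are zero.

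A tuple of blocks of types $j_1<\dots<j_t$ determines, for each $d$, a matrix $Y_d\in\cY$ whose rows are its words $y_{J,d}$. The tuple is a support if every $Y_d$ is legal. The number of supports is $\alpha m^t$, where $\alpha$ does not depend on $m$ and $\alpha t!\ge(1-\eta/2)^2\ge1-\eta$. A cluster is obtained by fixing $J$, the tags, and all words indexed by sets other than $J$, and letting each $Y_d$ range over a cell $P_d$.

Distinct matrices in a cell differ in every row, so the supports in a cluster are disjoint. A support inside $\bl(\Gamma)$ has the types, tags, and fixed words of $\Gamma$, and so it belongs to $\Gamma$ by part 3) of Lemma~\ref{lem:cells}. This proves 1). Along a line in direction $d$, every column of $\diag(d)Y_d$ changes by $0$ or $\pm d$, and nothing else changes. The tag component of the sum is non-zero. This proves 2).

Suppose $z(\ell')$ is proportional to $z(\ell)$. The tag components show that the two lines have the same $J$, the same tags, and the same direction $d$, and that $z(\ell')=z(\ell)$. Take a support on each line. In a component $Z_{J',d'}$ with $J'\ne J$, the difference of the two sums is represented by a matrix with a zero row. Its columns are multiples of $d'$, which has no zero entry, so the matrix vanishes. Hence the fixed words of the two clusters agree. In the component $Z_{J,d'}$, the columns of $\diag(d)(Y_{d'}-Y'_{d'})$ are multiples of $d'$. Each is thus zero or nowhere zero, so $Y_{d'}$ and $Y'_{d'}$ are similar.

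By part 4) of Lemma~\ref{lem:cells}, this leaves at most $R^\eta$ possibilities for the cluster of $\ell'$. Any two of them use, for some $d'$, different cells of one similarity class, and therefore share no block. Finally, suppose $\ell$ and $\ell'$ lie in the same cluster. A non-zero column of $\diag(d)(Y_{d'}-Y'_{d'})$ then equals $\pm d$, which forces $d'=d$. Thus $\ell'=\ell$, and 3) follows.
\end{IEEEproof}

\subsection{A Construction of Near-Splittings}

Proportional coefficient vectors always produce proportional group elements, so their positions cannot be chosen independently. The following definition expresses what we need from them.

\begin{definition}
Let $\F$ be a finite field or $\Q$, and let $M\subseteq\F^*$ be finite. Let $\cC$ contain one vector from each class of proportional vectors in $M^t$. For $c\in\cC$ put
\[
T_c=\{\lambda\in\F^*:\lambda c\in M^t\},
\]
so that $1\in T_c$ and $\sum_{c\in\cC}|T_c|=K^t$. A \emph{$\rho$-cover} is a random set $\cT\subseteq\cC\times\F^*$ that contains each pair with probability at most $\rho$, and for which the sets $\gamma T_c$, $(c,\gamma)\in\cT$, always cover $\F^*$.
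\end{definition}

\begin{theorem}\label{th:near}
Let $\F$ be finite. If $M\subseteq\F^*$ has a $\rho$-cover with $\rho K^t<1+\epsilon$, then some $\F$-vector space has an $\epsilon$-near-splitting.
\end{theorem}

\begin{IEEEproof}
We may assume that $\rho\le1$. By adding pairs at random, we may also assume that each pair has probability exactly $\rho$. Put $r=|\cC|$ and $w=|\F|-1$. Fix $0<\eta\le1/(2r)$ with $\rho K^t<(1-\eta)(1+\epsilon)$. Let $q\to\infty$ through powers of $|\F|$, and apply Lemma~\ref{lem:clusters} with
\[
R=\lceil\rho w^tq^r\rceil.
\]
There are $w^{t-1}\alpha m^t/R$ lines. Let $H=\F^h$, and call its $\Pi=(|H|-1)/w$ one-dimensional subspaces \emph{points}. We take $h$ sufficiently large in terms of $q$, and choose $m$ so that the number of lines is $(1+o(1))q\Pi$. Then
\begin{equation}\label{eq:H}
|H|=(1+o(1))\frac{\alpha m^t}{\rho q^{r+1}}.
\end{equation}

\textbf{Step 1: assigning lines to planes.}
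Choose a uniformly random linear map $\phi:Z\to H$, and put $\sigma(\ell)=\phi(z(\ell))$. If $\sigma(\ell)\ne0$, we say that $\ell$ lies over the point it spans. The number of lines over a given point has mean $(1+o(1))q$. Non-proportional vectors have independent images, so by part 3) of Lemma~\ref{lem:clusters} the variance is $O(qR^\eta)=O(q^{3/2})$.

Call $\ell$ \emph{bad} if $\sigma(\ell)=0$, or if it lies over the same point as another line whose cluster shares a block with the cluster of $\ell$. Only $O_q(m^{t-1})$ other lines have such a cluster. By the same part of Lemma~\ref{lem:clusters}, their vectors are not proportional to $z(\ell)$. Since $\Pi=\Theta_q(m^t)$, a line is bad with probability $o(1)$.

Over each point keep as many lines that are not bad as possible, up to $q+1$, and call them \emph{active}. By these estimates we may fix $\phi$ so that there are $(1-o(1))q\Pi$ active lines. Give every point a plane $\F_q^2$, shared by the active lines over it, and give every other line a plane of its own. Write $V_\ell$ for the plane of $\ell$. Choose one-dimensional $\F_q$-subspaces $U_\ell\subset V_\ell$, distinct for lines that share a plane. The clusters of two lines that share a plane have no common block.

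\textbf{Step 2: selecting supports within a cluster.}
Choose scalars $\gamma_x\in\F^*$, and label block $x$ by $a_x=\gamma_x\phi(z_x)$. Given a support $X=(x_1,\dots,x_t)$ and $c\in\cC$, write $(c_1\gamma_{x_1},\dots,c_t\gamma_{x_t})=\lambda d$ with $d\in\cD$. Let $\ell$ be the line through $X$ in direction $d$. Then
\begin{equation}\label{eq:tile}
\sum_ic_ia_{x_i}=\lambda\sigma(\ell),
\end{equation}
and we call $(\ell,c,\lambda)$ a \emph{tile} of $X$. The $r$ tiles of $X$ lie on distinct lines. Two distinct lines meet in at most one support, so any two tiles belong to at most one support.

Put $D=\rho^rq$, and perform the following experiment in a cluster. Each line $\ell$ is \emph{won} with probability $1/q$ and receives a copy $\cT_\ell$ of the $\rho$-cover, all independently. A tile $(\ell,c,\lambda)$ is \emph{present} if $\ell$ is won and $(c,\lambda)\in\cT_\ell$. A support is present if all its tiles are. A present support \emph{survives} if each of its tiles belongs to at most $D+D^{2/3}$ present supports. By Theorem~\ref{th:PS}, a fixed rule colors the surviving supports with $\chi$ colors, where $D<\chi=(1+o(1))D$, so that supports sharing a tile get different colors. Pick one of the $\chi$ colors uniformly, and \emph{select} the supports of that color. For every choice of the $\gamma_x$,
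\begin{equation}\label{eq:upper}
\Pr(X\text{ is selected})\le\frac{(\rho/q)^r}{\chi}<q^{-r-1}.
\end{equation}

For $y\in\F^*$, let $E(\ell,y)$ be the event that $\ell$ is won and $y\sigma(\ell)=\sum_ic_ia_{x_i}$ for some $c\in M^t$ and some selected support in the cluster of $\ell$. To estimate its probability, let the $\gamma_x$ be independent and uniform. Condition on $\ell$ being won and on $\cT_\ell$. Choose $(c,\lambda)\in\cT_\ell$ with $y\in\lambda T_c$, and put $\tau=(\ell,c,\lambda)$.

A support $X\in\ell$ has the tile $\tau$ and is present with probability $p_0=w^{-t}(\rho/q)^{r-1}$, and $Rp_0=D+O(1)$. Condition also on this event and on the scalars of $X$. For each tile of $X$, the number of other present supports having that tile is binomial with parameters $R-1$ and $p_0$. This is because the supports on a line have disjoint blocks, and the other lines through them are all distinct. By Chebyshev's inequality, $X$ survives with probability $1-o(1)$.

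The expected number of surviving supports with the tile $\tau$ is therefore $(1-o(1))D$. They have distinct colors, so one of them is selected with probability $1-o(1)$. In that case \eqref{eq:tile}, multiplied by $y/\lambda\in T_c$, shows that $E(\ell,y)$ holds. Hence $\Pr(E(\ell,y))=(1-o(1))/q$, uniformly in $\ell$ and $y$. We may now fix the $\gamma_x$ so that
\begin{equation}\label{eq:lower}
\sum_{\ell\text{ active}}\ \sum_{y\in\F^*}\Pr(E(\ell,y))\ge(1-o(1))|H|.
\end{equation}

\textbf{Step 3: reading the experiment from a vector.}
For a cluster $\Gamma$ put
\[
W_\Gamma=\F_q^s\oplus\bigoplus_{\ell\subseteq\Gamma}V_\ell/U_\ell,
\]
where $s$ is large. Its dimension $\nu$ does not depend on $\Gamma$. We run the experiment from a uniform element of $W_\Gamma$. A line $\ell$ is won if the component in $V_\ell/U_\ell$ is zero. The sets $\cT_\ell$ and the chosen color are read from the component in $\F_q^s$, by a function that is constant on $\F^*$-orbits. These choices have finitely many outcomes, and each orbit has probability at most $w/q^s$. Their distribution can thus be approximated as closely as we wish. Fix $s$ so large that \eqref{eq:lower} and the bound $q^{-r-1}$ in \eqref{eq:upper} remain valid.

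For $X\in\Gamma$, let $A_X\subseteq W_\Gamma$ be the set of vectors for which $X$ is selected. Put $\Xi=\F_q^{\nu-r-1}$. Then $A_X$ is invariant under $\F^*$, and $|A_X|\le|\Xi|$.

Let $V$ be the direct sum of all the planes and of one copy of $\F_q^s\oplus\Xi^{t-1}$ for each cluster. Let $\pi_\Gamma:V\to W_\Gamma\oplus\Xi^{t-1}$ be the natural surjection. A pair $(\sigma,v)\in H\times V$ is \emph{served} by $X\in\Gamma$ if
\[
\sigma=\sum_ic_ia_{x_i}\ \text{ for some }c\in M^t,\qquad\text{and}\qquad\pi_\Gamma(v)\in A_X\times\Xi^{t-1}.
\]
Fix $\sigma\ne0$ and let $v$ be uniform. Consider the events $E(\ell,y)$ with $\ell$ active and $y\sigma(\ell)=\sigma$. Each implies that $(\sigma,v)$ is served. These lines share a plane, and $E(\ell,y)$ requires the component of $v$ in that plane to lie in $U_\ell$. The events are therefore disjoint once we exclude a zero component, which costs each at most $q^{-2}$. The total cost over all $\sigma$ is at most $(q+1)|H|/q^2$. By \eqref{eq:lower}, a fraction $1-o(1)$ of $H\times V$ is served.

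\textbf{Step 4: the sequence.}
For a block $x$, let $L_x\subseteq V$ be the intersection of the kernels of the maps $\pi_\Gamma$ with $x\in\bl(\Gamma)$. These maps involve disjoint summands of $V$, so they are jointly surjective. We claim that
\begin{equation}\label{eq:span}
L_{x_1}+\dots+L_{x_t}=\ker\pi_\Gamma\qquad\text{for every }(x_1,\dots,x_t)\in\Gamma.
\end{equation}
Both sides are direct sums of their components. In a given plane, the component of $L_x$ is $U_\ell$ if $x$ occurs in the cluster of a line $\ell$ of that plane, and is the whole plane otherwise. Two different subspaces $U_\ell$ span the plane. So the left side fills the plane unless all the $x_i$ occur in the cluster of one such line. By part 1) of Lemma~\ref{lem:clusters}, that cluster must be $\Gamma$, and then both sides have component $U_\ell$. In the same way, the left side has component zero in the summand $\F_q^s\oplus\Xi^{t-1}$ of $\Gamma$, and fills that of every other cluster. This proves \eqref{eq:span}.

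Next we define functions $f_x:\Xi\to V$. If $x\in\bl(\Gamma)$, then $x=x_i$ for a unique $X\in\Gamma$ and a unique $i$. If $i=1$, we require the image of $\pi_\Gamma f_x$ to contain $A_X\times\{0\}$. If $i\ge2$, we require $\pi_\Gamma f_x(\xi)$ to equal $\xi$ in the $(i-1)$-th copy of $\Xi$ and zero elsewhere. By joint surjectivity, these requirements can be met for all $\Gamma$ at once. Since $c_1A_X=A_X$, for every $X\in\Gamma$ and $c\in M^t$ we have
\begin{equation}\label{eq:reach}
A_X\times\Xi^{t-1}\subseteq\Big\{\pi_\Gamma\Big(\sum_ic_if_{x_i}(\xi_i)\Big):\xi_1,\dots,\xi_t\in\Xi\Big\}.
\end{equation}

Let $P_x:V\to L_x$ be an $\F_q$-linear surjection. Let $V'$ be an $\F_q$-space of dimension $t\dim V-\dim\ker\pi_\Gamma$, and let $C_x:V\to V'$ be independent uniform $\F_q$-linear maps. Call $X\in\Gamma$ \emph{regular} if
\[
(u_1,\dots,u_t)\longmapsto\Big(\sum_iP_{x_i}u_i,\ \sum_iC_{x_i}u_i\Big)
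\]
maps $V^t$ onto $\ker\pi_\Gamma\times V'$. By \eqref{eq:span}, the first component maps onto $\ker\pi_\Gamma$, and its kernel has dimension $\dim V'$. On that kernel the second component is a uniform square matrix. So $X$ is regular with probability at least $1-1/(q-1)$. Assign to each served pair one support that serves it. By averaging, we may fix the $C_x$ so that a fraction $1-o(1)$ of $H\times V$ is served by regular supports.

In $G=H\times V\times V'$ take the $n=m|\Xi||V|$ elements
\[
s(x,\xi,u)=\big(a_x,\ f_x(\xi)+P_xu,\ C_xu\big),\qquad x\text{ a block},\ \xi\in\Xi,\ u\in V.
\]
Suppose $(\sigma,v)$ is served by a regular $X\in\Gamma$ with coefficients $c$, and let $v'\in V'$. By \eqref{eq:reach}, there are $\xi_i$ with $v-\sum_ic_if_{x_i}(\xi_i)\in\ker\pi_\Gamma$. Since $X$ is regular and the $c_i$ are invertible, there are $u_i$ with $\sum_ic_i\,s(x_i,\xi_i,u_i)=(\sigma,v,v')$. Thus all but $o(|G|)$ elements of $G$ are represented.

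Finally, $|G|=|H||V|^tq^\nu|\Xi|^{t-1}=|H||V|^t|\Xi|^tq^{r+1}$. By \eqref{eq:H},
\[
\frac{(Kn)^t}{t!\,|G|}=\frac{K^tm^t}{t!\,|H|\,q^{r+1}}=(1+o(1))\frac{\rho K^t}{\alpha\,t!}<1+\epsilon
\]
for large $q$.
\end{IEEEproof}

\begin{corollary}\label{cor:linear}
For every finite field $\F$ and every $t\ge2$, there are $\F$-linear codes of covering radius at most $t$ whose lengths tend to infinity and whose covering densities tend to $1$.
\end{corollary}

\begin{IEEEproof}
For $M=\F^*$, every $T_c$ equals $\F^*$ and $|\cC\times\F^*|=K^t$. A single uniformly random pair is thus a $K^{-t}$-cover. Apply Theorems~\ref{th:near} and~\ref{th:complete}.
\end{IEEEproof}

For $\F=\F_2$, the near-splittings needed here are already supplied by \cite{binary}.

\subsection{Coverings for Arbitrary Magnitudes}

From now on $M=[-\km,\kp]^*$. We find a cover over $\Q$ and then move it to a large prime field.

\begin{lemma}\label{lem:Q}
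The set $M$ has a $K^{-t}$-cover over $\Q$ if $t\ge3$, if $t=2$ and $\km\in\{0,\kp\}$, or if $t=2$ and $K$ is sufficiently large.
\end{lemma}

\begin{IEEEproof}
Represent each class by a primitive integer vector $c$, with its sign chosen so that $T_c=[-a,b]^*$ with $0\le a\le b$. Call the class a \emph{single} if $T_c=\{1\}$, a \emph{pair} if $T_c=\{\pm1\}$, and \emph{long} if $b\ge2$.

A set of classes is a \emph{packet} if there are a homomorphism $\psi$ from $\Q^*$ onto a finite group $B$, and elements $g_c\in B$, such that $\psi$ is injective on each of its sets $T_c$ and the sets $g_c\psi(T_c)$ partition $B$. It suffices to partition $\cC$ into packets. Indeed, the orders of their groups then add up to $K^t$. Pick a packet with probability $|B|/K^t$, pick $g\in B$ uniformly, and take all $(c,\gamma)$ with $c$ in the packet and $\psi(\gamma)=gg_c$. This is a $K^{-t}$-cover.

A single is a packet by itself, using the trivial group. So is a pair, using the sign. For an odd prime $p$ we use the homomorphism $\Q^*\to\F_p^*$ that removes the power of $p$ and then reduces modulo $p$. Place each long class in its own copy of $\F_p^*$, where $p$ is the least prime above $a+b$. Call the uncovered elements \emph{holes}, and call a hole \emph{unmatched} if its negative is not a hole. All holes can be filled with singles and pairs, provided that
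\begin{enumerate}
\item[(A)] the orders of the groups in use add up to at most $K^t$, and
\item[(B)] there are at least as many unused singles as unmatched holes.
\end{enumerate}
To see this, fill the unmatched holes with singles first. The other holes come in sets $\{\pm g\}$, which we fill with pairs and, if these run out, with singles. By (A), the total size of the unused classes is at least the number of holes, so the process finishes.

A long class contains $e=\lfloor a/2\rfloor+\lfloor b/2\rfloor\ge1$ vectors all of whose entries are even, and $a+b\le2e+2$. By Bertrand's postulate there is a prime strictly between $j$ and $2j-2$ for every $j\ge4$, so $p-1\le4e$. Hence
\begin{equation}\label{eq:budget}
\sum_{\text{long classes}}(p-1)\le\sum_{\text{long classes}}4e\le4(K/2)^t\le K^t,
\end{equation}
which is (A).

Call a vector of $M^t$ \emph{one-sided} if it has an entry greater than $\km$. In the class of $c$ these are the vectors $\lambda c$ with $a<\lambda\le b$. A long class has at most $b-a$ unmatched holes. If $a=0$, it has at most $p-1-b\le b-2$. In both cases the bound equals the number of its non-primitive one-sided vectors minus the number of its primitive ones. The remaining one-sided vectors are exactly the singles. So (B) holds whenever at most half of all one-sided vectors are non-primitive.

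In any set $[-a,b]^*$, at most a fraction $1/p$ of the elements are multiples of $p$, and $\sum_pp^{-2}<0.46$. If $t\ge3$, fix the position and value of the first entry greater than $\km$. The other $t-1\ge2$ entries range independently over sets of this form, so the non-primitive fraction is less than $0.46$. If $t=2$ and $\km=0$, all of $M^2$ is one-sided and the same bound applies. If $\km=\kp$, there are no one-sided vectors. This settles the first two cases.

Now let $t=2$, $\Delta=\kp-\km\ge1$, and $K\to\infty$. There are $\Delta(\kp+3\km)$ one-sided vectors, and at most $(\Delta/p+1)(\kp+3\km)/p$ of them are divisible by a given prime $p\le\kp$. We are done unless more than half are non-primitive, so we may assume that
\[
\Delta\le25\sum_{p\le\kp}\frac1p=O(\log K).
\]

Consider $(x,y)\in M^2$ with $x>\km\ge|y|$, and put $g=\gcd(x,y)$. If $x/g\ge\Delta$, its class has $T_c=[-(g-1),g]^*$ and contains no other one-sided vector. Only $O(\Delta^3)$ of these vectors have $x/g<\Delta$. Form the couples $\{(x,y),(x,y+1)\}$ with $\km<x\le\kp$ and $y$ odd, $1\le y<\km$, together with their images under negating the second entry and then possibly exchanging the entries, or under exchanging alone. Discard a couple if one of its vectors has $x/g<\Delta$, or if both are primitive.

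The two vectors of a remaining couple have coprime gcds $g$ and $g'$. The sets
\[
g'\cdot[-(g-1),g]^*\qquad\text{and}\qquad-g\cdot[-(g'-1),g']^*
\]
are disjoint, and their union is a symmetric subset of $[-gg',gg']^*$. We place the two classes together in $\F_p^*$, where $2gg'<p\le4gg'$. This leaves no unmatched holes. The other long classes are placed as before.

We check (A). Write $\omega(x)$ for the number of distinct prime factors of $x$. Then $gg'=\gcd(x,y(y+1))$, and
\[
\sum_{y=1}^x\gcd(x,y(y+1))\le x\sum_{d\mid x}2^{\omega(d)}=x^{1+o(1)}.
\]
So the new groups have total order $K^{1+o(1)}$. On the other hand, \eqref{eq:budget} has slack $\Omega(K^2)$. Indeed, there are $\Omega(K^2)$ positive primitive vectors whose larger entry lies in $(\kp/4,\km/2]$, and their classes have $e=2$ and $p-1\le6=4e-2$.

We check (B). There are no more unmatched holes than non-primitive one-sided vectors outside the remaining couples, and these number $O(\Delta^3)$. If $\Delta=1$ and $\kp$ is even, the only such vector is $(\kp,\kp)$, while $(\kp,\km)$ is an unused single. Otherwise there is an odd $x$ with $\km<x\le\kp$. By inclusion--exclusion, the number of odd $y$ with $1\le y<\km$ and $\gcd(x,y(y+1))=1$ is
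\[
\frac{\km}2\prod_{p\mid x}\Big(1-\frac2p\Big)+O(3^{\omega(x)})=K^{1-o(1)}.
\]
Each gives a discarded couple of two singles, so (B) holds for large $K$.
\end{IEEEproof}

The transfer to a finite field uses a standard random partition, of the kind found in \cite{CKR}.

\begin{lemma}\label{lem:transfer}
Suppose $M$ has a $\rho$-cover over $\Q$, and let $\epsilon>0$. For every sufficiently large prime $p$, the reduction of $M$ modulo $p$ has a $(\rho+\epsilon)$-cover over $\F_p$.
\end{lemma}

\begin{IEEEproof}
The finite set $T=\bigcup_cT_c$ lies in the group generated by $-1$ and the primes up to $\kp$. Let $\Phi$ consist of the elements of this group in which every prime has an exponent between $0$ and a large constant. Choose the constant so that $\sum_{\lambda\in T}|\Phi\mathbin{\triangle}\lambda\Phi|\le\epsilon|\Phi|$. For large $p$, reduction is injective on $M$ and on $\Phi T^{-1}$, and non-proportional vectors of $M^t$ remain non-proportional. So $\cC$ and the sets $T_c$ carry over to $\F_p$.

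Order $\F_p^*$ uniformly at random, independently of the given cover $\cT_0$. The \emph{center} of $y\in\F_p^*$ is the first $g$ with $y\in g\Phi$. For each $y$, write $y=g\varphi$ with $g$ its center and $\varphi\in\Phi$. Choose $(c,\gamma)\in\cT_0$ with $\varphi\in\gamma T_c$, and put $(c,g\gamma)$ into $\cT$. The resulting sets cover $\F_p^*$.

Fix a pair $(c,\gamma')$. Two elements $y,\lambda y$ have the same center if the first element of $y\Phi^{-1}\cup\lambda y\Phi^{-1}$ lies in both sets. Hence, with probability at least $1-\epsilon$, all elements of $\gamma'T_c$ have the same center $g$. In that event $\gamma'=g\varphi'$ for some $\varphi'\in\Phi$. By injectivity on $\Phi T^{-1}$, the pair $(c,\gamma')$ can then enter $\cT$ only if $(c,\varphi')\in\cT_0$, which has probability at most $\rho$.
\end{IEEEproof}

\begin{theorem}\label{th:main}
There is an absolute constant $K_0$ with the following property. Let $\kp\ge1$ and $0\le\km\le\kp$. Suppose that
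\begin{enumerate}
\item $t\ge3$, or
\item $t=2$ and at least one of the following holds: $\km\in\{0,\kp\}$; $\kp+\km+1$ is prime; $\kp+\km\ge K_0$.
\end{enumerate}
Then
\[
\lim_{n\to\infty}\theta(n,t,\kp,\km)=1.
\]
\end{theorem}

\begin{IEEEproof}
Let $\epsilon>0$. If $p=K+1$ is prime, then $M$ reduces bijectively to $\F_p^*$, which has a $K^{-t}$-cover as in Corollary~\ref{cor:linear}. In the other cases, Lemmas~\ref{lem:Q} and~\ref{lem:transfer} give a large prime $p$ and a $\rho$-cover over $\F_p$ with $\rho K^t<1+\epsilon$. Theorem~\ref{th:near} yields an $\epsilon$-near-splitting of an $\F_p$-space, and this is also an $\epsilon$-near-splitting for the integer coefficients $M$. Theorem~\ref{th:complete} completes the proof.
\end{IEEEproof}

\section{Generalized Packings}\label{sec:pack}

A covering of density close to $1$ corrects almost every error pattern.

\begin{corollary}\label{cor:almost}
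For the parameters of Theorem~\ref{th:main}, there are lattices $\Lambda\subseteq\Z^n$ of index $(1-o(1))|\BALL|$ such that all but a fraction $o(1)$ of the vectors of $\BALL$ share their coset of $\Lambda$ with no other vector of the ball.
\end{corollary}

\begin{IEEEproof}
Take an optimal covering. Every coset meets the ball, so at most $2(|\BALL|-|\Z^n/\Lambda|)$ vectors of the ball share a coset with another.
\end{IEEEproof}

For worst-case errors, \cite{WWS} introduced \emph{$\lambda$-packings}, in which every coset contains at most $\lambda$ vectors of the ball. A Jacobian argument of the kind used by Yekhanin and Dumer \cite{YD} gives constant density for all parameters.

\begin{theorem}\label{th:list}
Let $p$ be the least prime greater than $\max\{n,t,\kp\}$. The lattice
\[
\Lambda=\Big\{\mathbf{x}\in\Z^n:\sum_{i=1}^nx_ii^j\equiv0\pmod p\ \text{ for }1\le j\le t\Big\}
\]
is a $\lambda$-packing of $\BALL$ with $\lambda=1+K+\dots+K^t$. Its density is at least $K^t/t!-o(1)$.
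\end{theorem}

\begin{IEEEproof}
The index is at most $p^t=(1+o(1))n^t$, which gives the density. Fix a syndrome $(b_1,\dots,b_t)$, a weight $1\le w\le t$, and $c\in M^w$. The system $\sum_{i=1}^wc_iy_i^j=b_j$, $1\le j\le w$, has Jacobian determinant $w!\prod_ic_i\prod_{i<i'}(y_{i'}-y_i)$. Its solutions with distinct entries are therefore isolated, and by B\'ezout's theorem there are at most $w!$ of them. Each error vector of weight $w$ with this syndrome yields $w!$ pairs $(c,y)$, one for each ordering of its non-zero positions. Hence there are at most $K^w$ such error vectors. Summing over $w$, and counting the zero vector, gives $\lambda$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

For three or more limited-magnitude errors, the sphere-covering bound is asymptotically tight, and lattices attain it. Table~\ref{tab:summary} compares our results with those of \cite{WWS}. The following questions remain open.
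\begin{enumerate}
\item For $t=2$, Theorem~\ref{th:main} leaves out finitely many pairs with $0<\km<\kp$. We have not computed $K_0$, and we know of no pair for which the conclusion fails. Only Lemma~\ref{lem:Q} would need to be extended.
\item Our proof is probabilistic and needs very large lengths. How fast does $\theta(n,t,\kp,\km)$ tend to $1$?
\item We have not improved the density of ordinary packings. The question in \cite{WWS} about non-vanishing density for $t\ge3$ and $\kp\ge2$ is answered here only in the two relaxed senses of Section~\ref{sec:pack}.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Densities for fixed $t,\kp,\km$, where $K=\kp+\km$}
\label{tab:summary}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline\hline
Type & Parameters & In \cite{WWS} & Here & Location\\
\hline
Lattice covering & $t\ge3$, all magnitudes & at least $t^t/t!$ & $1+o(1)$ & Theorem~\ref{th:main}\\
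Lattice covering & $t=2$, all but finitely many $(\kp,\km)$ & at least $2$ & $1+o(1)$ & Theorem~\ref{th:main}\\
Linear covering code & all fields, a sequence of lengths & -- & $1+o(1)$ & Corollary~\ref{cor:linear}\\
$\lambda$-packing, $\lambda=O(1)$ & all & $\Omega(n^{-\epsilon})$ & at least $K^t/t!-o(1)$ & Theorem~\ref{th:list}\\
\hline\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{CSBB} Y.~Cassuto, M.~Schwartz, V.~Bohossian, and J.~Bruck, ``Codes for asymmetric limited-magnitude errors with application to multilevel flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{JFSB} S.~Jain, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Coding for optimized writing rate in DNA storage,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.

\bibitem{KS} T.~Kl{\o}ve and M.~Schwartz, ``Linear covering codes and error-correcting codes for limited-magnitude errors,'' \emph{Des. Codes Cryptogr.}, vol.~73, 2014.

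\bibitem{CSW} Z.~Chen, I.~E. Shparlinski, and A.~Winterhof, ``Covering sets for limited-magnitude errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{WWS} H.~Wei, X.~Wang, and M.~Schwartz, ``On lattice packings and coverings of asymmetric limited-magnitude balls,'' arXiv:2005.14519, 2020.

\bibitem{KSV} M.~Krivelevich, B.~Sudakov, and V.~H. Vu, ``Covering codes with improved density,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{DMPW} A.~A. Davydov, S.~Marcugini, F.~Pambianco, and S.~Wu, ``Further results on binary linear covering codes and saturating sets in projective spaces,'' arXiv:2609.16078, 2026.

\bibitem{cyclic} ``Nathanson's deletion problem and bases for finite cyclic groups,'' preprint, arXiv:2612.35261.

\bibitem{binary} ``The minimum density of binary covering codes,'' preprint, arXiv:2612.45940.

\bibitem{PS} N.~Pippenger and J.~Spencer, ``Asymptotic behavior of the chromatic index for hypergraphs,'' \emph{J. Combin. Theory Ser. A}, vol.~51, 1989.

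\bibitem{Kahn} J.~Kahn, ``Asymptotically good list-colorings,'' \emph{J. Combin. Theory Ser. A}, vol.~73, 1996.

\bibitem{AMS} N.~Alon, A.~Moitra, and B.~Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' \emph{J. Eur. Math. Soc.}, vol.~15, 2013.

\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani, ``Approximation algorithms for the 0-extension problem,'' \emph{SIAM J. Comput.}, vol.~34, 2005.

\bibitem{YD} S.~Yekhanin and I.~Dumer, ``Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\end{thebibliography}

\end{document}
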